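\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dev}{\backslash}

\title{All Games Have Equilibria\\ Because Polynomials of Odd Degree Have Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khan, Pedersen and Stinchcombe have shown that every game with bounded
utilities, whatever its sets of players and actions, has a Nash equilibrium in
finitely additive mixed strategies. Their proof transfers Nash's theorem to a
hyperfinite game. This paper proves the same result in about two pages, without
nonstandard analysis, without Nash's theorem, and without any fixed point
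theorem or Sperner-type lemma. Equilibrium weights are found as limits of real
solutions of systems $x_k^N=f_k(x)$ with $N$ odd, and these solutions exist
because a real matrix of odd order has a real eigenvalue. Beyond elementary
linear algebra and calculus, the only result assumed is Tychonov's theorem.

\medskip\noindent
\textit{Keywords:} Infinite games; Finite additivity; Equilibrium existence;
Nash's theorem; Polynomial systems of odd degree
\end{abstract}

\section{Introduction}

A deviation is a pair consisting of a player and one of that player's actions.
An equilibrium is a way of randomizing, independently across players, under
which no deviation is profitable. \citet{nash1951} proved that equilibria exist
when there are finitely many deviations. \citet{kps2026}, hereafter KPS, admit
finitely additive randomization and remove every restriction on the game except
that utilities be bounded.

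\medskip
\noindent\textbf{Theorem \ref{thm:main}} (KPS). Every game with bounded
utilities has a finitely additive Nash equilibrium.
\medskip

The known route to this theorem has two stages. The first is Nash's theorem,
which rests on a fixed point theorem, which rests in turn on Sperner's lemma,
degree theory or a substitute for them. The second passes from finite games to
arbitrary ones, and KPS carry it out in a nonstandard universe. Since the
theorem contains Nash's theorem, a proof that quotes the first stage leaves the
hardest part of the work to the reference.

The proof given here quotes neither stage. Its starting point is that expected
utility is a \textit{polynomial} in the weights placed on finitely many
actions, so that a theorem about all continuous maps is more than is needed.
Give each deviation $(i,b)$ in a finite set a weight $w_{ib}$, let $U_{ib}(w)$
be the payoff to action $b$ against the other players' unnormalized weights,
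and, for a small $\epsilon>0$, consider the equations
\begin{equation}\label{eq:idea}
 (w_{ib}-1)^N \;=\; 1+\epsilon\,U_{ib}(w)-\sum_{c}w_{ic}.
\end{equation}
For large odd $N$ they have a real solution, by linear algebra. As
$N\to\infty$, any accumulation point of the solutions becomes, once each
player's weights are normalized, an exact equilibrium of the finite game. The
general case then takes one paragraph, because each deviation imposes a closed
condition on a compact set of probabilities.

Section~\ref{sec:lit} compares this argument with the earlier ones and records
what it borrows. Section~\ref{sec:eq} gives the definitions, the theorem and
three lemmas. Section~\ref{sec:summary} explains where the difficulty has gone.
The appendix contains the complete proof.

\section{Antecedent Literature}\label{sec:lit}

Four lines of work bear on the argument. The first two pass from finite to
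infinite games, the third treats finite games, and the fourth belongs to real
algebra. Table~\ref{tab:compare} lists the proofs of Theorem~\ref{thm:main}
known to us and the results that each takes for granted.

\begin{table}[ht]
\centering\small
\begin{tabular}{llp{7.2cm}}
\toprule
Proof & Player set & Results assumed\\
\midrule
KPS, Appendix C & arbitrary & Nash's theorem; exhaustive hyperfinite sets,
transfer, standard parts\\
KPS, \S3.3.1 (sketch) & finite & Nash's theorem; Tychonov's theorem\\
\citet[\S4]{whitmeyer2026} & finite & Nash's theorem; the Banach--Alaoglu
theorem, convergent subnets\\
This paper & arbitrary & Tychonov's theorem\\
\bottomrule
\end{tabular}
\caption{What the proofs assume beyond elementary linear algebra and calculus}
\label{tab:compare}
\end{table}

\subsection{Hyperfinite Games}

KPS choose hyperfinite sets that contain every standard player and action,
freeze the remaining players at an arbitrary profile, apply Nash's theorem by
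transfer, and take a standard part. Their Appendix~B supplies the
superstructure and the ultrapower that this requires. We keep their device of
freezing players and need none of the nonstandard apparatus.

\subsection{Limits of Finite Games}

For finitely many players, KPS sketch a standard argument based on the finite
intersection property, and \citet[\S4]{whitmeyer2026} gives a short version
with subnets in a footnote. \citet{hart1989} had earlier passed to the limit
from finite games to obtain correlated equilibria. Our last step is the same
compactness idea, and we claim no novelty for it. We index the closed sets by
single deviations, which handles players and actions together and avoids nets
and approximate equilibria. A reader willing to quote Nash's theorem needs only
this step and the definition of the finite set $F$ in the proof of
Lemma~\ref{lem:finite}.

\subsection{Proofs of Nash's Theorem}

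The usual elementary route runs from a combinatorial lemma to Brouwer's theorem
on a simplex, then to products of simplices, and then to a continuous map whose
fixed points are equilibria; \citet{lyu2026} formalize such a chain in full.
The path-following proofs of \citet{lemke1964} and \citet{wilson1971} treat
equilibrium as a complementarity problem, and our use of unnormalized weights
comes from that tradition. \citet{stein2010} sought a proof free of fixed point
theorems, path following and algebraic topology, and obtained a partial one.
The proof of Lemma~\ref{lem:finite} uses none of the three, and it needs no
genericity assumption.

\subsection{Real Equations of Odd Degree}

Any $m$ real forms of odd degree in $m+1$ variables have a nontrivial common
real zero \citep{behrend1940,lang1953}. \citet{knebusch1982} and
\citet{arason1982} gave algebraic proofs of the Borsuk--Ulam theorem for
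polynomial maps, and with Weierstrass approximation one reaches the continuous
version and then Brouwer's theorem; see \citet{sjogren2017} and
\citet[\S4]{goel2018}. A long algebraic road to Nash's theorem has therefore
been open for decades.

Lemma~\ref{lem:odd} is an especially easy case of the theorem on odd forms, and
its proof combines known ideas. The dimension count is a standard fact about
Gr\"obner bases, and reading solutions from the eigenvalues of multiplication
maps is also standard \citep[Ch.~2]{cox2005}. The argument for a common
eigenvector is that of \citet{derksen2003}. Perturbing a system by pure powers
of the variables is familiar in computational algebra \citep{canny1990}.
Lemma~\ref{lem:sign}, as a statement, is a special case of the variational
inequality theorem of \citet{hartman1966}. What is new, as far as we know, is
the shortcut: letting the odd exponent grow turns Lemma~\ref{lem:odd} directly
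into Lemma~\ref{lem:sign}, and so turns the solutions of \eqref{eq:idea} into
equilibria. None of the results cited in this section is assumed below.

\section{Equilibria and their Existence}\label{sec:eq}

The definitions in this section are those of KPS. The text states the results
and indicates why they hold, and the appendix proves them.

\subsection{Games with Bounded Utilities}

\begin{definition}
A \textbf{game with bounded utilities} $\Gamma=(A_i,u_i)_{i\in I}$ consists of
a nonempty set $I$ of players and, for each $i\in I$, a nonempty set $A_i$ and
a bounded function $u_i:A\to\R$, where $A=\prod_{j\in I}A_j$. A
\textbf{deviation} is a pair $(i,b)$ with $i\in I$ and $b\in A_i$.
\end{definition}

The sets may have any cardinality, and they carry no topology or
$\sigma$-field. Given a deviation $(i,b)$ and $a\in A$, we write $a\dev b$ for
the profile obtained from $a$ by replacing $a_i$ with $b$.

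\subsection{Probabilities and Integrals}\label{sec:prob}

\begin{definition}
A \textbf{total probability} on $A$ is a function $\mu$ from the class $2^A$ of
all subsets of $A$ to $[0,1]$ such that $\mu(A)=1$ and
$\mu(E\cup E')=\mu(E)+\mu(E')$ whenever $E\cap E'=\emptyset$. The set of total
probabilities is denoted by $\Delta$.
\end{definition}

Give $\Delta$ the topology that it inherits from the product $[0,1]^{2^A}$, so
that each map $\mu\mapsto\mu(E)$ is continuous. The equations that define
$\Delta$ make it closed, so $\Delta$ is compact by Tychonov's theorem, which
says that any product of compact spaces is compact.

If $h:A\to\R$ takes finitely many values, then
$\int h\,d\mu=\sum_t t\,\mu(h^{-1}(t))$, which is continuous in $\mu$. For two
such functions, $|\int h\,d\mu-\int h'\,d\mu|\le\sup|h-h'|$. Every bounded $h$
is a uniform limit of such functions, and its integral is defined as the limit
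of theirs. This limit is uniform in $\mu$, so $\mu\mapsto\int h\,d\mu$ is
continuous for every bounded $h$. In particular, the payoffs
\[
 u_i(\mu)=\int u_i(a)\,d\mu(a)
 \qquad\text{and}\qquad
 u_i(\mu\dev b)=\int u_i(a\dev b)\,d\mu(a)
\]
are continuous in $\mu$ for each deviation $(i,b)$.

\subsection{Equilibrium Existence}

The marginal of $\mu\in\Delta$ on $A_j$ is the total probability
$\mu_j(B)=\mu(\{a:a_j\in B\})$.

\begin{definition}
A probability $\mu\in\Delta$ is \textbf{independent} if
\begin{equation}\label{eq:indep}
 \mu\bigl(\{a: a_j\in B_j\text{ for all }j\in K\}\bigr)
 =\prod_{j\in K}\mu_j(B_j)
\end{equation}
for all finite $K\subset I$ and all $B_j\subset A_j$, $j\in K$. It is a
\textbf{Nash equilibrium} if it is independent and
$u_i(\mu)\ge u_i(\mu\dev b)$ for every deviation $(i,b)$.
\end{definition}

In the terminology of KPS, \eqref{eq:indep} says that $\mu$ is an independent
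extension of the vector of mixed strategies $(\mu_i)_{i\in I}$.

\begin{theorem}\label{thm:main}
Every game with bounded utilities has a Nash equilibrium.
\end{theorem}

The proof passes through three lemmas, each used to prove the next.

\subsubsection{Odd Powers}

\begin{lemma}\label{lem:odd}
Let $N$ be an odd positive integer, and let $f_1,\dots,f_m$ be real polynomials
in $m$ variables, each of total degree less than $N$. Then there is a
$\xi\in\R^m$ with $\xi_k^N=f_k(\xi)$ for $k=1,\dots,m$.
\end{lemma}

Modulo these equations, the polynomials form a vector space of odd dimension
$N^m$. The maps that multiply by the variables commute, so they have a common
eigenvector, and the corresponding eigenvalues solve the equations.

\subsubsection{Signs on a Cube}

\begin{lemma}\label{lem:sign}
For any real polynomials $f_1,\dots,f_m$ in $m$ variables, there is a
$w\in[0,2]^m$ such that, for every $k$,
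\[
 f_k(w)>0\ \Longrightarrow\ w_k=2
 \qquad\text{and}\qquad
 f_k(w)<0\ \Longrightarrow\ w_k=0 .
\]
\end{lemma}

One solves $(w_k-1)^N=f_k(w)$ and lets $N$ grow. The conclusion records the
fact that high odd roots of a nonzero number approach its sign.

\subsubsection{Finitely Many Deviations}

\begin{lemma}\label{lem:finite}
In a game with bounded utilities, for every nonempty finite set $D$ of
deviations there is a finitely supported independent $\mu\in\Delta$ with
$u_i(\mu)\ge u_i(\mu\dev b)$ for all $(i,b)\in D$.
\end{lemma}

This is Lemma~\ref{lem:sign} applied to the right-hand sides of
\eqref{eq:idea}. A player's total weight acts as a threshold: no action has a
rescaled payoff $1+\epsilon U_{ib}$ above it, and actions that fall below it get
no weight. Theorem~\ref{thm:main} then follows from the compactness of
$\Delta$.

\section{Summary}\label{sec:summary}

Equilibrium existence for arbitrary bounded games comes down to compactness and
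the fact that a real polynomial of odd degree in one variable has a real root.
Nash's theorem is obtained on the way, as the case of Lemma~\ref{lem:finite} in
which the game is finite and $D$ contains every deviation.

The work usually done by a fixed point theorem is done here by the oddness of
$N^m$. Indeed, Brouwer's theorem is a by-product. Given a continuous
$\varphi:[0,2]^m\to[0,2]^m$, apply Lemma~\ref{lem:sign} to polynomials $f_k$
that are uniformly within $\delta$ of $\varphi_k(w)-w_k$. Whatever the sign of
$f_k(w)$ at the resulting point, $|\varphi_k(w)-w_k|\le\delta$, and any
accumulation point as $\delta\to0$ is a fixed point. For games this detour is
unnecessary, because the payoffs are polynomials already.

Our subject has been the existence theorem. The second theorem of KPS, on upper
hemicontinuity, takes nonemptiness from it and otherwise has a short standard
proof in their paper, so it too is freed from nonstandard analysis and fixed
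point theory. We make no claim about their third theorem, which concerns
refinements; on the limits of dominance requirements in this setting, see
\citet{whitmeyer2026}.

\appendix
\section{Proofs Omitted from the Text}

\noindent\textbf{Proof of Lemma \ref{lem:odd}}.
Let $P=\R[x_1,\dots,x_m]$, $g_k=x_k^N-f_k$, and $G=g_1P+\dots+g_mP$. For
$q\in\{0,1,2,\dots\}^m$ and $r\in\{0,\dots,N-1\}^m$, put
\[
 e_{q,r}\;=\;\prod_{k}g_k^{\,q_k}x_k^{\,r_k}
 \;=\;\prod_k x_k^{\,Nq_k+r_k}\;+\;\text{terms of lower total degree}.
\]
By division with remainder, each monomial is the leading term of exactly one
$e_{q,r}$. When the monomials are listed by total degree, the passage from them
to the $e_{q,r}$ is thus triangular with ones on the diagonal, so the $e_{q,r}$
form a basis of $P$. Multiplying $e_{q,r}$ by $g_k$ raises $q_k$ by one, so $G$
is the span of the $e_{q,r}$ with $q\ne0$. Hence $P/G$ has dimension $N^m$,
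which is odd.

Multiplication by $x_1,\dots,x_m$ induces commuting linear maps $T_1,\dots,T_m$
on $P/G$, and $g_k(T_1,\dots,T_m)=0$ for each $k$. Call a subspace invariant if
each of these maps sends it into itself. Among the invariant subspaces of odd
dimension, of which $P/G$ is one, let $V$ have the least dimension.

Fix $k$. The characteristic polynomial of $T_k|_V$ has odd degree, so it has a
real root $\xi_k$. The kernel and the image of $(T_k-\xi_k)|_V$ are invariant,
because the maps commute. Their dimensions add up to $\dim V$, so one of them
has odd dimension and, by minimality, equals $V$. It is not the image, because
the kernel is nonzero. So $T_k$ acts on $V$ as the scalar $\xi_k$.

This holds for every $k$. For any nonzero $v\in V$ we therefore have
$g_k(\xi)\,v=g_k(T_1,\dots,T_m)\,v=0$, so $g_k(\xi)=0$ for all $k$. \qed

\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:sign}}.
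Put $h_k(x)=f_k(x_1+1,\dots,x_m+1)$ and $M(x)=\max\{1,|x_1|,\dots,|x_m|\}$. Let
$d\ge0$ bound the total degrees of the $h_k$, and choose $C\ge1$ with
$|h_k(x)|\le C\,M(x)^d$ for all $k$ and $x$. For each odd $N>d$,
Lemma~\ref{lem:odd} gives a point $\xi^{(N)}\in\R^m$ with
\begin{equation}\label{eq:root}
 \xi^{(N)}_k=\sqrt[N]{h_k(\xi^{(N)})},\qquad k=1,\dots,m,
\end{equation}
where the root is the real one. Then $M(\xi^{(N)})^N\le C\,M(\xi^{(N)})^d$, so
$M(\xi^{(N)})\le C^{1/(N-d)}\to1$. Some subsequence therefore converges to a
point $x\in[-1,1]^m$, and along it $h_k(\xi^{(N)})\to h_k(x)$. By
\eqref{eq:root}, $x_k=1$ if $h_k(x)>0$, and $x_k=-1$ if $h_k(x)<0$. Take
$w_k=x_k+1$. \qed

\bigskip
\noindent\textbf{Proof of Lemma \ref{lem:finite}}.
Let $J$ be the finite set of players who appear in $D$, and fix $z\in A$. Put
$F_i=\{b:(i,b)\in D\}$ for $i\in J$ and $F_i=\{z_i\}$ for $i\notin J$. Then
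$F=\prod_{i\in I}F_i$ is finite and nonempty. For $(i,b)\in D$, define
polynomials in $w\in\R^D$ by
\[
 s_i=\sum_{c\in F_i}w_{ic},\qquad
 U_{ib}=\sum_{a\in F:\;a_i=b}u_i(a)\prod_{j\in J\setminus\{i\}}w_{ja_j},
 \qquad
 f_{ib}=1+\epsilon\,U_{ib}-s_i ,
\]
where $\epsilon>0$ is so small that $0<1+\epsilon\,U_{ib}<2$ on $[0,2]^D$ for
all $(i,b)\in D$. Evaluate them at the point $w\in[0,2]^D$ that
Lemma~\ref{lem:sign} provides for the $f_{ib}$.

If $f_{ib}>0$, then $s_i\ge w_{ib}=2$, which makes $f_{ib}<0$, a contradiction.
If $f_{ib}<0$, then $w_{ib}=0$. So for every $(i,b)\in D$,
\begin{equation}\label{eq:comp}
 1+\epsilon\,U_{ib}\le s_i,\qquad\text{with equality if }w_{ib}>0 .
\end{equation}
In particular $s_i>0$, so $p_i(b)=w_{ib}/s_i$ is a probability on $F_i$ for each
$i\in J$. For $E\subset A$, let
$\mu(E)=\sum_{a\in E\cap F}\prod_{j\in J}p_j(a_j)$. This is an ordinary finite
product distribution with the coordinates outside $J$ held constant, so it
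satisfies \eqref{eq:indep}. For $i\in J$ and $b\in F_i$,
\[
 u_i(\mu\dev b)=\frac{U_{ib}}{\prod_{j\in J\setminus\{i\}}s_j}
 \qquad\text{and}\qquad
 u_i(\mu)=\sum_{c\in F_i}p_i(c)\,u_i(\mu\dev c).
\]
By \eqref{eq:comp}, every $c$ with $p_i(c)>0$ maximizes $U_{ic}$, and hence
$u_i(\mu\dev c)$, over $F_i$. Therefore
$u_i(\mu)=\max_{b\in F_i}u_i(\mu\dev b)$. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:main}}.
For each deviation $(i,b)$, let $S_{ib}$ be the set of independent
$\mu\in\Delta$ with $u_i(\mu)\ge u_i(\mu\dev b)$. By \S\ref{sec:prob}, both
sides of this inequality, and both sides of each equation \eqref{eq:indep}, are
continuous in $\mu$. So $S_{ib}$ is closed. By Lemma~\ref{lem:finite}, any
finitely many of these sets have a common point. Since $\Delta$ is compact, all
of them have a common point, and such a point is a Nash equilibrium. \qed

\end{document}
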